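# Every connected graph has a Cartesian product that is distance cospectral with a bipartite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Wang and Wang showed that the distance spectrum does not determine bipartiteness, by pairing a bipartite graph with a 3-chromatic graph in each order divisible by 61. We give a bipartite and a non-bipartite graph with the same distance spectrum in every order $n\ge13$. We then prove that for every connected graph $H$ there is a bipartite graph $B$, of polynomial size, such that $H\square B$ is distance cospectral with a bipartite graph. In particular, the distance spectrum of a bipartite graph can be shared by graphs of arbitrarily large chromatic and clique number. This happens even among Cayley graphs, and hence also for the three standard distance Laplacians.

## 1. Introduction

Graphs are finite and simple. We write $D(X)$ for the distance matrix of a connected graph $X$, and *cospectral* means distance cospectral unless stated otherwise. The all-ones vector and matrix are $\mathbf 1$ and $J$, and $\square$ is the Cartesian product.

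### Previous results

Koolen, Hayat and Iqbal [6, Problem 6.4] asked whether the distance spectrum determines bipartiteness. Heysse [3] reported that there is no counterexample on at most 10 vertices. Gong, Wang and Wang [2] answered the question negatively. They proved that for each $t\ge1$ the blow-up of the path $P_4$ with class sizes $(t,16t,8t,36t)$ is cospectral with the blow-up of the paw with class sizes $(4t,9t,16t,32t)$. They also asked for the minimum order of a counterexample.

To our knowledge, these are the only counterexamples in the literature. They have order $61t$, they are irregular, and the non-bipartite member has chromatic number 3.

### New results

**Theorem 1.** For every $n\ge13$ there are a connected bipartite graph and a connected non-bipartite graph on $n$ vertices with the same distance characteristic polynomial, namely
$$
\mu^{n-9}(\mu^2-8)^3\bigl(\mu^3-2n\mu^2+(12n-88)\mu+16(n-12)\bigr),\qquad \mu=\lambda+2 .
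$$

With Heysse's report, this shows that the minimum order is 11, 12 or 13. The previous upper bound was 61. We do not decide the orders 11 and 12.

Our main theorem shows that the phenomenon is universal.

**Theorem 2.** For every connected graph $H$ on $n$ vertices there is a connected bipartite graph $B$, with diameter at most 7 and fewer than $10^9n^4$ vertices, such that $H\square B$ is cospectral with a connected bipartite graph.

Moreover, for any connected graphs $H_1,\dots,H_k$ there are connected bipartite graphs $B_1,\dots,B_k$ such that all the $H_i\square B_i$ are cospectral with one bipartite graph.

The graph $H\square B$ contains an isometric copy of $H$. For $n\ge 2$ it has the same chromatic number, clique number and odd girth as $H$. So every combination of values of these invariants that occurs in a connected graph with an edge also occurs in a cospectral mate of a bipartite graph. Taking $H=K_n$ gives such mates of arbitrarily large order $N$ with clique number $\Omega(N^{1/5})$.

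Symmetry does not help. Let $\Delta$ be the diagonal matrix of row sums of $D$. The distance Laplacian, the distance signless Laplacian and the normalized distance Laplacian are $\Delta-D$, $\Delta+D$ and $I-\Delta^{-1/2}D\Delta^{-1/2}$; see [4].

**Theorem 3.** For every $k\ge3$ there are connected Cayley graphs $X_2,\dots,X_k$, where $X_q$ has chromatic and clique number $q$, that are cospectral simultaneously for the distance matrix and all three distance Laplacians.

**Corollary 4.** Fix $k\ge3$. There are $2^{(1/4-o(1))n^2}$ non-isomorphic connected bipartite graphs of order $n$, each of which has cospectral mates of all chromatic numbers $3,\dots,k$.

The constant $1/4$ is best possible, since there are at most $2^{n^2/4+n}$ bipartite graphs of order $n$.

The proofs are self-contained and use no computer calculation. Three ingredients have known antecedents. Lemma 5 extends Indulal's computation of distance spectra of Cartesian products [5] to factors with arbitrary row sums. The extended bipartite double is a classical construction [1, §1.11]. Attaching a graph at a vertex to produce further distance cospectral pairs goes back to McKay [7] and Heysse [3].

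## 2. Every order from 13 onwards

*Proof of Theorem 1.* Put $\delta=n-12\ge1$. Both graphs have vertex set $R\sqcup C\sqcup Z$, where
$$
R=\{r_0,r_1,r_2,r_3\},\qquad C=\mathbb Z_8,\qquad |Z|=\delta .
$$
In both, every vertex of $Z$ is joined to every vertex of $R$. The remaining edges are as follows.

* In $G_n$, join $c\in C$ to $r_i$ whenever $c\not\equiv i\pmod 4$.
* In $G_n'$, join $c$ to $c\pm1$ for all $c\in C$. Also join $R_0=\{r_0,r_2\}$ completely to the set $C_0$ of even elements of $C$, and $R_1=\{r_1,r_3\}$ completely to the set $C_1$ of odd elements.

The graph $G_n$ is bipartite with sides $R$ and $C\cup Z$. The graph $G_n'$ contains the 5-cycle $z,r_0,0,1,r_1$ for any $z\in Z$.

Both graphs have diameter 3. The pairs at distance 3 are $\{c,r_{c\bmod 4}\}$ in $G_n$ and $\{c,c+3\}$ in $G'_n$, because every other non-adjacent pair has a common neighbour. In either graph write
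$$
D+2I=2J-\Sigma .
$$
Then $\Sigma$ has entry $1$ on edges, $-1$ on pairs at distance 3, and $0$ elsewhere.

In both graphs the blocks of $\Sigma$ with respect to $(R,C,Z)$ have constant row sums, given by the same matrix
$$
\begin{pmatrix}0&4&\delta\\2&0&0\\4&0&0\end{pmatrix}.
$$
Its eigenvalues are $0$ and $\pm\sqrt{8+4\delta}$. Thus $\mathcal U=\operatorname{span}(\mathbf 1_R,\mathbf 1_C,\mathbf 1_Z)$ is invariant under $\Sigma$ and $J$. In both graphs $D+2I$ acts on $\mathcal U$ by
$$
\begin{pmatrix}8&12&\delta\\6&16&2\delta\\4&16&2\delta\end{pmatrix},
$$
whose characteristic polynomial is $\mu^3-(24+2\delta)\mu^2+(56+12\delta)\mu+16\delta$. This is the cubic factor in the theorem.

On $\mathcal U^\perp$ we have $D+2I=-\Sigma$. It remains to show that, in both graphs, the nonzero eigenvalues of $\Sigma$ on $\mathcal U^\perp$ are $\sqrt8$ and $-\sqrt8$, each three times.

For $G_n$ we have $\Sigma=\begin{pmatrix}0&F\\F^{\mathsf T}&0\end{pmatrix}$, where $F$ is a $4\times(8+\delta)$ matrix with entries $\pm1$. Any two rows of $F$ differ in exactly four places, so $FF^{\mathsf T}=8I+\delta J$. Hence the nonzero eigenvalues of $\Sigma$ are $\pm\sqrt8$, each three times, and $\pm\sqrt{8+4\delta}$. The last two belong to $\mathcal U$.

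For $G'_n$, the complexification of $\mathcal U^\perp$ is the direct sum of three invariant subspaces.

1. The vectors supported on $R\cup Z$ with sum zero on each of $R_0,R_1,Z$ are killed by $\Sigma$. They form a space of dimension $\delta+1$.
2. The vectors $x=\mathbf 1_{R_0}-\mathbf 1_{R_1}$ and $y=\mathbf 1_{C_0}-\mathbf 1_{C_1}$ satisfy $\Sigma x=2y$ and $\Sigma y=4x$. Their span contributes $\pm\sqrt8$.
3. For $j\in\mathbb Z_8\setminus\{0,4\}$, the vector $c\mapsto e^{\pi\mathrm i jc/4}$ supported on $C$ has sum zero on $C_0$ and on $C_1$. It is therefore an eigenvector with eigenvalue $2\cos(\pi j/4)-2\cos(3\pi j/4)$. This equals $\sqrt8$ for $j=1,7$, equals $-\sqrt8$ for $j=3,5$, and vanishes for $j=2,6$.

The dimensions add up to $\delta+9=n-3$, and the eigenvalues are as required. ∎

## 3. Additive invariants and a reduction

### 3.1 Cartesian products

We use formal integer combinations of symbols $[x]$, $x\in\mathbb R$, subject only to the convention $[0]=0$.

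Let $X$ be connected of order $n$, and let $u_X=\mathbf 1/\sqrt n$. Since $D(X)$ has trace zero, with respect to $\mathbb Ru_X\oplus u_X^\perp$ we can write
$$
\frac1nD(X)=\begin{pmatrix}-\operatorname{tr}M_X&b_X^{\mathsf T}\\ b_X&M_X\end{pmatrix}. \tag{1}
$$
Define
$$
\sigma(X)=\sum_{\theta}[\theta],\qquad \beta(X)=\bigl(b_X^{\mathsf T}M_X^{\,j}b_X\bigr)_{j\ge0},
$$
where $\theta$ runs over the eigenvalues of $M_X$ with multiplicity. If $D(X)$ has constant row sums, then $\beta(X)=0$.

Write $X\approx Y$ if $X$ and $Y$ have the same order, the same $\sigma$ and the same $\beta$.

**Lemma 5.**

(a) $\sigma(X\square Y)=\sigma(X)+\sigma(Y)$ and $\beta(X\square Y)=\beta(X)+\beta(Y)$. In particular, $X\approx X'$ implies $X\square Y\approx X'\square Y$.

(b) If $X\approx Y$, then $X$ and $Y$ are cospectral.

*Proof.* (a) Let $X$ and $Y$ have orders $n$ and $m$. Distances add in a Cartesian product, so
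$$
\frac{D(X\square Y)}{nm}=\frac{D(X)}n\otimes u_Yu_Y^{\mathsf T}+u_Xu_X^{\mathsf T}\otimes\frac{D(Y)}m .
$$
The orthogonal complement of $u_X\otimes u_Y$ is
$$
(u_X^\perp\otimes u_Y)\oplus(u_X\otimes u_Y^\perp)\oplus(u_X^\perp\otimes u_Y^\perp).
$$
In this decomposition $M_{X\square Y}=M_X\oplus M_Y\oplus0$ and $b_{X\square Y}=b_X\oplus b_Y\oplus0$.

(b) The operators $M_X$ and $M_Y$ have the same dimension and the same nonzero eigenvalues, hence the same spectrum. Let $b_{X,\theta}$ be the projection of $b_X$ on the $\theta$-eigenspace. Then $\beta(X)_j=\sum_\theta\theta^j\|b_{X,\theta}\|^2$, where the sum is over distinct eigenvalues. Vandermonde matrices are invertible, so $\|b_{X,\theta}\|=\|b_{Y,\theta}\|$ for every $\theta$. Hence some isometry takes $M_X$ to $M_Y$ and $b_X$ to $b_Y$. Now apply (1). ∎

It is often easier to work with $D+2I$. Put
$$
e_N(x)=[x-2/N]-[-2/N],
$$
so that $e_N(0)=0$. If $X$ has order $N$, then
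$$
\sigma(X)=(N-1)[-2/N]+\sum_x e_N(x), \tag{2}
$$
where $x$ runs over the nonzero eigenvalues, with multiplicity, of the compression of $(D(X)+2I)/N$ to $\mathbf 1^\perp$.

### 3.2 Reduction to the parities of the distances

The *parity matrix* of $X$ is $S(X)=\bigl((-1)^{d(v,w)}\bigr)_{v,w}$.

The *extended bipartite double* $\widetilde X$ has vertex set $V(X)\times\{\pm1\}$. Its edges join $(v,a)$ to $(w,-a)$ whenever $v=w$ or $v\sim w$. It is connected and bipartite.

**Lemma 6.** Let $X$ have order $n$, and let $S(X)$ have eigenvalues $s_1,\dots,s_n$. Then
$$
\beta(\widetilde X)=\beta(X),\qquad \sigma(\widetilde X)=\sigma(X)+\sum_i\Bigl[-\frac{s_i}{2n}\Bigr].
$$

*Proof.* The distance from $(v,a)$ to $(w,a')$ is the least integer $\ell\ge d(v,w)$ with $(-1)^\ell=aa'$. This integer equals
$$
d(v,w)+\tfrac12\bigl(1-aa'S(X)_{vw}\bigr).
$$
So $D(\widetilde X)/(2n)$ acts as $(D(X)+J/2)/n$ on vectors of the form $(v,a)\mapsto f(v)$. It acts as $-S(X)/(2n)$ on vectors of the form $(v,a)\mapsto af(v)$. The term $J/2$ affects only the upper left entry in (1). ∎

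A *sign matrix* will mean a symmetric $\pm1$ matrix with all diagonal entries equal to $1$. Let $S$ be an $n\times n$ sign matrix with eigenvalues $s_1,\dots,s_n$, and let $N=2nt$ for a positive integer $t$. Define a graph $T(S,N)$ on $\{1,\dots,n\}\times\{\pm1\}\times\mathbb Z_t$ by
$$
(i,a,x)\sim(j,a',x')\iff aa'S_{ij}=-1 .
$$
In particular, $T(J,N)=K_{N/2,N/2}$.

**Lemma 7.** The graph $T=T(S,N)$ is connected, has diameter at most 2, and satisfies
$$
\beta(T)=0,\qquad \sigma(T)=(N-1)[-2/N]+\sum_i e_N\Bigl(\frac{s_i}{2n}\Bigr). \tag{3}
$$
If $S=S(H)$ for a connected graph $H$, then
$$
H\square\widetilde T\approx\widetilde H\square T. \tag{4}
$$

*Proof.* Distinct non-adjacent vertices $(i,a,x)$ and $(j,a',x')$ have the common neighbour $(i,-a,x)$. Hence
$$
S(T)=S\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\otimes J_t,\qquad D(T)+2I=\tfrac12\bigl(3J+S(T)\bigr).
$$
The matrix $S(T)$ has row sums zero. Apart from zeros, its eigenvalues are $2ts_i=Ns_i/n$. This gives (3), by (2).

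Lemma 6 now shows that
$$
\sigma(\widetilde T)-\sigma(T)=\sum_i\Bigl[-\frac{s_i}{2n}\Bigr]=\sigma(\widetilde H)-\sigma(H).
$$
So the two sides of (4) have the same $\sigma$. Both have order $2nN$, and both have $\beta$ equal to $\beta(H)$. ∎

The only factor on the right of (4) that may be non-bipartite is $T$. The next section exchanges it for $K_{N/2,N/2}$.

## 4. Encoding a sign matrix in a bipartite graph

**Proposition 8.** For every $n\ge 1$ there is a positive multiple $N$ of $2n$, with $N<19200n^2$, such that the following holds. To every $n\times n$ sign matrix $S$, with eigenvalues $s_1,\dots,s_n$, one can assign a connected bipartite graph $G(S)$ of order $N$ and diameter at most 4, in such a way that
$$
\beta(G(S))\qquad\text{and}\qquad \sigma(G(S))-\sum_ie_N\Bigl(\frac{s_i}{2n}\Bigr)
$$
do not depend on $S$.

The entries of $S$ will be recorded by which pairs on one side of $G(S)$ are at distance 4. This also creates unwanted eigenvalues. We confine them to mutually orthogonal subspaces, on each of which a change of sign amounts to a permutation of coordinates.

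*Proof.* **Step 1: labels.** Let $V=\{1,\dots,n\}\times\{1,2,3,4\}$, with a fixed linear order. For a two-element subset $p=\{(i,k),(j,k')\}$ of $V$, put
$$
S_p=S_{ij},\qquad q_p=\begin{cases}9&\text{if } i=j,\\3&\text{if } i\ne j.\end{cases}
$$
Fix a map $\pi_p:\mathbb F_9\to\{1,\dots,q_p\}$ whose fibres all have size $9/q_p$.

Let $g=9^{m+1}$ be the least power of 9 with $g\ge200n$, so that $g<1800n$. Put $\Gamma=\mathbb F_9\times\mathbb F_9^m$. Since $9^m\ge4n$, we can choose distinct vectors $\xi_w\in\mathbb F_9^m$ for $w\in V$. Define
$$
\varphi_w:\Gamma\to\mathbb F_9,\qquad \varphi_w(y,x)=y+\xi_w\cdot x .
$$
Any two of these linear forms are linearly independent. So for a uniformly random $\gamma\in\Gamma$, the values $\varphi_w(\gamma)$ are uniform and pairwise independent.

Put $U_v=\{v\}\times\{\pm1\}\times\Gamma$ and $U=\bigcup_vU_v$. For $p=\{v,w\}$ with $v<w$, give each element of $U_v\cup U_w$ a sign $\varepsilon_p$ and a label $\ell_p$:
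$$
\begin{aligned}
\varepsilon_p(v,a,\gamma)&=a,& \ell_p(v,a,\gamma)&=\pi_p(\varphi_w(\gamma)),\\
\varepsilon_p(w,a,\gamma)&=S_pa,& \ell_p(w,a,\gamma)&=\pi_p(\varphi_v(\gamma)).
\end{aligned}
$$

**Step 2: the graph.** Start with the independent set $U$, and add the following vertices.

* For each $p=\{v,w\}$, add a set $Y_p$ of $q_p^2$ vertices, identified with the functions $y:\{\pm1\}\to\{1,\dots,q_p\}$. Join $y$ to those $u\in U_v\cup U_w$ for which $y(\varepsilon_p(u))=\ell_p(u)$.
* For each $v\in V$, add a vertex $h_v$ joined to all of $U_v$.

Let $Y$ be the set of all these added vertices. Finally, add a set $Z$, completely joined to $Y$, whose size makes the total order equal to
$$
N=32ng/3 .
$$
This is a multiple of $2n$ and is less than $19200n^2$. The required size of $Z$ is positive, because $|U|=8ng$ and
$$
|Y|=81\cdot6n+9\left(\binom{4n}2-6n\right)+4n=72n^2+418n<\frac{8ng}3=N-|U|.
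$$
The resulting graph $G(S)$ is bipartite with sides $U\cup Z$ and $Y$.

**Step 3: distances.** Paths through $Z$ and the vertices $h_v$ show the following.

* Distinct vertices within $Y$, within $Z$, or within one $U_v$ are at distance 2.
* Distances between $Z$ and $Y$ are 1, and distances between $Z$ and $U$ are 2.
* Distances between $U$ and $Y$ are 1 or 3.
* Distances between $U_v$ and $U_w$, for $v\ne w$, are 2 or 4.

Let $p=\{v,w\}$, $u\in U_v$ and $u'\in U_w$. A common neighbour of $u$ and $u'$ must lie in $Y_p$. One exists unless $\varepsilon_p(u)=\varepsilon_p(u')$ and $\ell_p(u)\ne\ell_p(u')$.

Define $\kappa_p(i,j)=1-1/q_p$ if $i=j$, and $\kappa_p(i,j)=-1/q_p$ otherwise. With $\eta=\varepsilon_p(u)\varepsilon_p(u')$, we obtain
$$
d(u,u')=\Bigl(3-\frac1{q_p}\Bigr)+\Bigl(1-\frac1{q_p}\Bigr)\eta-(1+\eta)\,\kappa_p\bigl(\ell_p(u),\ell_p(u')\bigr). \tag{5}
$$
For $u\in U_v\cup U_w$ and $y\in Y_p$, we have
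$$
d(u,y)=\Bigl(3-\frac2{q_p}\Bigr)-2\,\kappa_p\bigl(y(\varepsilon_p(u)),\ell_p(u)\bigr). \tag{6}
$$

Call the sets $U_v$, $Y_p$, $\{h_v\}$ and $Z$ *cells*, and call the sets $\{v\}\times\{a\}\times\Gamma$ *half-cells*. The distances above give a decomposition into symmetric matrices
$$
D(G(S))+2I=A+P+\sum_pR_p, \tag{7}
$$
with the following summands.

* $A$ is constant on each product of two cells, and does not depend on $S$.
* $P$ collects the middle terms of (5). It is supported on $U\times U$, and its entry at $\bigl((v,a,\gamma),(w,a',\gamma')\bigr)$ is $aa'L_{vw}$. Here $L_{vv}=0$, and $L_{vw}=(1-1/q_p)S_p$ for $p=\{v,w\}$.
* $R_p$ consists of the last terms of (5) and (6), including their minus signs, in those positions and their transposes. It is zero elsewhere.

**Step 4: orthogonality.** Define the following spaces of vectors.

* $\mathcal A$ consists of the vectors that are constant on each cell.
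* $\mathcal P$ consists of the vectors supported on $U$ of the form $(v,a,\gamma)\mapsto af(v)$.
* $\mathcal R_p$, for $p=\{v,w\}$, consists of the vectors supported on $U_v\cup U_w\cup Y_p$ that have sum zero on $Y_p$ and that restrict, on each half-cell of $U_v\cup U_w$, to a function of $\ell_p$ with sum zero.

The columns of $A$, $P$ and $R_p$ lie in $\mathcal A$, $\mathcal P$ and $\mathcal R_p$ respectively. For $R_p$ this holds because, on each half-cell, $\varepsilon_p$ is constant and $\ell_p$ is uniformly distributed, while $y(1)$ and $y(-1)$ are uniformly distributed over $y\in Y_p$.

These spaces are mutually orthogonal. Summing over $a$ gives $\mathcal A\perp\mathcal P$. Vectors of $\mathcal A+\mathcal P$ are constant on each half-cell and on each $Y_p$, so they are orthogonal to $\mathcal R_p$. For $p\ne p'$, the supports of $\mathcal R_p$ and $\mathcal R_{p'}$ are disjoint unless $p=\{v,w\}$ and $p'=\{v,w'\}$ for some $v,w,w'$. In that case they meet only in $U_v$. On each half-cell of $U_v$ the labels $\ell_p$ and $\ell_{p'}$ are independent, so mean-zero functions of them are orthogonal.

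Thus (7) is an orthogonal direct sum of operators on $\mathcal A$, $\mathcal P$ and the $\mathcal R_p$, together with a zero operator on the remaining space.

**Step 5: dependence on $S$.** The vector $\mathbf 1$ lies in $\mathcal A$, and $A$ does not depend on $S$. Hence neither $\beta(G(S))$ nor the contribution of $\mathcal A$ to (2) depends on $S$.

The matrix $R_p$, for $p=\{v,w\}$ with $v<w$, depends on $S$ only through $S_p$. Changing the sign of $S_p$ conjugates $R_p$ by the permutation $(w,a,\gamma)\mapsto(w,-a,\gamma)$ of $U_w$. So the spectrum of $R_p$ does not depend on $S$.

Finally, $P$ acts on $\mathcal P$ as $2gL$. Since $S$ has unit diagonal,
$$
L=\tfrac23\,S\otimes J_4+\tfrac29\,I_n\otimes J_4-\tfrac89\,I_{4n}.
$$
The eigenvalues of $L$ are therefore $8s_i/3$ for $1\le i\le n$, together with $-8/9$ repeated $3n$ times. So the only eigenvalues in (2) that depend on $S$ are
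$$
\frac{2g}{N}\cdot\frac{8s_i}{3}=\frac{s_i}{2n}\qquad(1\le i\le n).
$$
This proves the proposition. ∎

*Proof of Theorem 2.* Let $S=S(H)$, take $N$ from Proposition 8, and put $T=T(S,N)$. Applying (3) and Proposition 8 to both $S$ and $J$ gives
$$
\sigma(T)-\sigma(K_{N/2,N/2})=\sigma(G(S))-\sigma(G(J)).
$$
All four graphs have order $N$. Also $\beta(T)=\beta(K_{N/2,N/2})=0$ and $\beta(G(S))=\beta(G(J))$. Hence
$$
T\square G(J)\approx K_{N/2,N/2}\square G(S).
$$
Combining this with (4) gives
$$
H\,\square\,\widetilde T\,\square\,G(J)\ \approx\ \widetilde H\,\square\,K_{N/2,N/2}\,\square\,G(S). \tag{8}
$$

Every factor in (8) other than $H$ is connected and bipartite, and Cartesian products preserve these properties. The graph $B=\widetilde T\square G(J)$ has order $2N^2<10^9n^4$ and diameter at most $3+4$. Lemma 5(b) proves the first assertion.

For the second, use (8) to write $H_i\square B_i'\approx C_i$ with $B_i'$ and $C_i$ connected and bipartite. Let $B_i$ be the Cartesian product of $B_i'$ and all $C_j$ with $j\ne i$. Then
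$$
H_i\square B_i\approx C_1\square\cdots\square C_k\qquad\text{for every } i, \tag{9}
$$
which completes the proof. ∎

## 5. Cayley graphs

A graph is a Cayley graph exactly when some group of automorphisms acts regularly on its vertices. Connected Cayley graphs have $\beta=0$, and their Cartesian products are again Cayley graphs.

Suppose a group $\mathcal G$ acts regularly on $H$ by automorphisms. Then $\mathcal G\times\mathbb Z_2$ acts regularly on $\widetilde H$, and $\mathcal G\times\mathbb Z_2\times\mathbb Z_t$ acts regularly on $T(S(H),N)$. So all factors in (4) are Cayley graphs when $H$ is.

The graphs $G(S)$ are not regular. The next lemma replaces them when the eigenvalues involved are rational.

**Lemma 9.** Let $x\in\mathbb Q$ with $|x|<1/2$. Let $k$ be a positive even integer with $xk^2\in\mathbb Z$ and $(1/2-|x|)k\ge2$, and put $N=4k^2$. Then there are connected bipartite Cayley graphs $X_x^+$ and $X_x^-$ of order $N$ such that
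$$
\sigma(X_x^+)-\sigma(X_x^-)=e_N(x).
$$

*Proof.* Let $\Omega=\mathbb Z_2\times\mathbb Z_k\times\mathbb Z_k$, and let $\psi(i,y,z)=(-1)^i$. Put
$$
O=\{(0,y,z):y=0\text{ or }z=0\},\qquad L_j=\{(1,y,j):y\in\mathbb Z_k\}\quad(j=0,1).
$$
For either $j$, every element of $\Omega$ is a difference of two elements of $O\cup L_j$, since
$$
(0,y,z)=(0,y,0)-(0,0,-z),\qquad (1,y,z)=(1,y,j)-(0,0,j-z).
$$

Choose $f:\Omega\to\{\pm1\}$ with $f=-1$ on $O\cup L_0$ and $f=1$ on $L_1$, such that $f$ has sum $2xk^2$ on $\psi^{-1}(1)$ and sum $-2xk^2$ on $\psi^{-1}(-1)$. Such an $f$ exists. Indeed, on each of these two sets the required numbers of plus and minus signs are the integers $k^2/2\pm xk^2\ge2k$, while at most $2k$ values are prescribed. We then have
$$
\sum_\Omega f=0,\qquad \sum_\Omega f\psi=xN,\qquad f\psi=-1\text{ on }O\cup L_1 .
$$

For $h\in\{f,f\psi\}$, define a bipartite graph $X(h)$ on $\Omega\times\{0,1\}$ by joining $(\alpha,0)$ to $(\alpha',1)$ when $h(\alpha+\alpha')=-1$. For $c\in\Omega$, the map
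$$
(\alpha,0)\mapsto(\alpha+c,0),\qquad (\alpha,1)\mapsto(\alpha-c,1)
$$
is an automorphism. These maps and the interchange of the two sides generate a group acting regularly, so $X(h)$ is a Cayley graph.

By the difference property, any two vertices on the same side have a common neighbour. Therefore
$$
D(X(h))+2I=2J+\Phi_h,\qquad \Phi_h=\begin{pmatrix}0&F_h\\F_h&0\end{pmatrix},\qquad F_h=\bigl(h(\alpha+\alpha')\bigr)_{\alpha,\alpha'} .
$$
Since $\psi$ is a character, $F_{f\psi}=\operatorname{diag}(\psi)\,F_f\operatorname{diag}(\psi)$. Hence $\Phi_f$ and $\Phi_{f\psi}$ have the same spectrum. However, $\Phi_f\mathbf 1=0$ and $\Phi_{f\psi}\mathbf 1=xN\mathbf 1$. So their spectra on $\mathbf 1^\perp$ agree, except that $\Phi_f$ has one eigenvalue $xN$ where $\Phi_{f\psi}$ has $0$. By (2), we may take $X_x^+=X(f)$ and $X_x^-=X(f\psi)$. ∎

**Proposition 10.** Let $H$ be a connected Cayley graph whose parity matrix has integer eigenvalues. Then $H\square B\approx B'$ for some connected bipartite Cayley graphs $B$ and $B'$.

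*Proof.* If $H$ is bipartite, take $B=K_2$ and $B'=H\square K_2$. Suppose now that $H$ is not bipartite. Let $n$ be its order, and let $s_1,\dots,s_n$ be the eigenvalues of $S=S(H)$.

We have $\sum_i s_i^2=n^2$. If some $|s_i|$ were equal to $n$, then $S$ would have rank one. We would then have $S=yy^{\mathsf T}$ with $y\in\{\pm1\}^n$, and $y$ would be a proper 2-colouring of $H$. So each $x_i=s_i/(2n)$ is rational with $|x_i|<1/2$.

Choose a multiple $k$ of $2n$ so large that Lemma 9 applies to all of $x_1,\dots,x_n$ and $\pm1/4$. Put $N=4k^2$ and $T=T(S,N)$.

Let $W$ be obtained from the cube $Q_3$ by replacing each vertex with an independent set of size $N/8$ and each edge with a complete bipartite graph. It is a connected bipartite Cayley graph, and
$$
D(W)+2I=(D(Q_3)+2I)\otimes J_{N/8}.
$$
Since $\sigma(Q_3)=3\sigma(K_2)=3[-1/2]$, the eigenvalues of $D(Q_3)$ on $\mathbf 1^\perp$ are $-4$ three times and $0$ four times. By (2),
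$$
\sigma(W)=(N-1)[-2/N]+3e_N(-1/4)+4e_N(1/4).
$$

For each choice of sign, let $B^\pm$ be the Cartesian product of $X_{x_1}^\pm,\dots,X_{x_n}^\pm$, three copies of $X_{-1/4}^\mp$ and four copies of $X_{1/4}^\mp$. By Lemma 9 and (3),
$$
\sigma(B^+)-\sigma(B^-)=\sum_ie_N(x_i)-3e_N(-1/4)-4e_N(1/4)=\sigma(T)-\sigma(W).
$$
The orders match and all these graphs have $\beta=0$, so $T\square B^-\approx W\square B^+$. With (4), this gives
$$
H\,\square\,(\widetilde T\square B^-)\ \approx\ \widetilde H\,\square\,W\,\square\,B^+ .
$$
All factors other than $H$ are connected bipartite Cayley graphs. ∎

*Proof of Theorem 3.* The parity matrix of $K_q$ is $2I-J$, which has integer eigenvalues. Apply Proposition 10 to $K_2,\dots,K_k$, and combine the results as in (9). This gives cospectral Cayley graphs $X_q=K_q\square B_q$ with $B_q$ bipartite. Each $X_q$ has chromatic and clique number $q$.

For each of these graphs $\Delta=\rho I$, where $\rho$ is their common largest distance eigenvalue. The three distance Laplacians are thus $\rho I-D$, $\rho I+D$ and $I-D/\rho$, and their spectra agree as well. ∎

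*Proof of Corollary 4.* Let $X_2,\dots,X_k$ be as in Theorem 3, with common order $N_0$. Choose a vertex $o_q$ of $X_q$, and let $\mathbf e_q$ be its indicator vector.

By vertex-transitivity, every spectral projection of $D(X_q)$ has constant diagonal. So the projection of $\mathbf e_q$ on an eigenspace of dimension $r$ has squared length $r/N_0$. Hence there is an orthogonal matrix $Q$ with $QD(X_2)Q^{\mathsf T}=D(X_q)$ that takes each such projection of $\mathbf e_2$ to the corresponding projection of $\mathbf e_q$. In particular, $Q\mathbf e_2=\mathbf e_q$. The largest eigenvalue is simple, and the corresponding projections both equal $\mathbf 1/N_0$. So $Q\mathbf 1=\mathbf 1$ as well.

Let $F$ be a rooted connected bipartite graph on $m=n-N_0+1$ vertices. Let $\mathbf d$ list the distances from its root to its other vertices, and let $D'$ be $D(F)$ with the root's row and column deleted. Identify the root with $o_q$. The resulting graph has order $n$, chromatic number $q$, and distance matrix
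$$
\begin{pmatrix}D(X_q)&E_q\\E_q^{\mathsf T}&D'\end{pmatrix},\qquad E_q=D(X_q)\mathbf e_q\mathbf 1^{\mathsf T}+\mathbf 1\mathbf d^{\mathsf T}.
$$
Since $QE_2=E_q$, conjugation by $Q\oplus I$ shows that the graphs obtained from $X_2$ and $X_q$ are cospectral.

Now let $F$ range over the subgraphs of $K_{\lfloor m/2\rfloor,\lceil m/2\rceil}$ that contain a fixed spanning tree. Attaching these to $X_2$ gives $2^{\lfloor m^2/4\rfloor-m+1}$ labelled connected bipartite graphs with the required mates. Each isomorphism class occurs at most $n!$ times. Since $N_0$ depends only on $k$, there are $2^{(1/4-o(1))n^2}$ classes. ∎
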